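\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ein}{\mathsf{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[The Lichnerowicz conjecture for spatially compact spacetimes]{The Lichnerowicz conjecture fails \\ for spatially compact spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Heveling and Zeghib conjectured that a globally hyperbolic spacetime with compact Cauchy surfaces and essential conformal group is conformally flat. We disprove this in every dimension $n\geq 3$. Every closed $(n-1)$-manifold is the Cauchy surface of a smooth spacetime that has an essential conformal flow and no conformally flat open subset. The flow is essential because it rescales the metric at a fixed point. We also show what survives of the conjecture at such a point: in any smooth spacetime with compact Cauchy surfaces, the conformal curvature vanishes there to infinite order.
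\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group of conformal transformations is called \emph{essential} if it preserves no metric in the conformal class. By the theorem of Ferrand and Obata \cite{Fer,Oba}, which answered a question of Lichnerowicz, a Riemannian manifold with essential conformal group is conformal to the round sphere or to Euclidean space. In Lorentzian signature there is no such short list. Frances found compact examples of infinitely many topological types \cite{Fr05}, and Alekseevsky found non-compact ones that are not conformally flat \cite{Ale}. The Lorentzian Lichnerowicz conjecture predicts that the compact examples are always conformally flat.

Compact Lorentzian manifolds contain closed timelike curves, and in cosmology one asks instead for compactness in space. We call a spacetime \emph{spatially compact} if it is globally hyperbolic with compact Cauchy surfaces. Garc\'ia-Heveling and Zeghib proposed this as a substitute for compactness. Throughout the paper, the dimension is $n\geq3$.

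\begin{conj}[{\cite[Conj.~5.2]{GZ2}}] \label{conj}
A spatially compact spacetime with essential conformal group is conformally flat.
\end{conj}

Our main result is that the conjecture is false, whatever the dimension and the topology, and that it remains false if flatness is only requested on some open set.

\begin{thm} \label{thm:mainintro}
Let $\Sigma$ be a closed connected manifold of dimension $n-1\geq 2$. There is a smooth globally hyperbolic spacetime with Cauchy surfaces diffeomorphic to $\Sigma$ that admits an essential conformal flow, and in which no non-empty open subset is conformally flat.
\end{thm}

A fixed point $p$ of a conformal transformation $\phi$ is called \emph{distorted} if $(\phi^*g)_p\neq g_p$. This condition does not depend on the choice of $g$ in its conformal class, so it makes $\phi$ essential. Our flows have distorted fixed points, at which the conformal curvature (the Weyl tensor, or the Cotton tensor if $n=3$) vanishes to infinite order. The second theorem says that this cannot be avoided.

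\begin{thm} \label{thm:rigidintro}
In a smooth spatially compact spacetime, the conformal curvature vanishes to infinite order at every distorted fixed point of a conformal transformation.
\end{thm}

\begin{cor} \label{cor:analytic}
Let $(M,g)$ be a real-analytic spatially compact spacetime that is not conformally flat. Then every complete conformal vector field is, near each point, a Killing field of some metric in the conformal class.
\end{cor}

Theorem~\ref{thm:rigidintro} is a global statement. For instance, the plane wave $-2\,du\,dv+(x_1^2-x_2^2)du^2+dx_1^2+dx_2^2$ has nowhere vanishing Weyl tensor, although $(u,x,v)\mapsto(u,2x,4v)$ has distorted fixed points. We do not decide Conjecture~\ref{conj} for general real-analytic metrics. Nor do our examples affect the separate conjecture \cite[Conj.~1.3]{GZ2}, which concerns spacetimes with neither future nor past observer horizons. Excluding only the future ones is not enough, however (Example~\ref{exam:NFOH}).

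Both proofs share some features with the work of Garc\'ia-Heveling and Zeghib on isometries \cite{GZ1}. They observe that a failure of properness singles out a null direction, and they rule this out, in the absence of observer horizons, because the chronological relation is preserved. Properness then lets them spread a compactly supported object over the group to obtain an invariant one. Under spatial compactness alone, such null directions can exist. We exhibit an essential flow whose failure of properness is confined to two null hypersurfaces, and away from them we spread curvature and topology along the orbits. For Theorem~\ref{thm:rigidintro}, we follow the null hypersurface determined by the fixed point. Preservation of chronology makes it achronal, and compactness of the Cauchy surfaces then bounds the area of its sections.

The closest earlier results concern compact manifolds. There, the conjecture was proved for analytic metrics in dimension three by Frances and Melnick \cite{FM23}, for analytic metrics with finite fundamental group by Melnick and Pecastaing \cite{MP}, and for essential actions of simple groups by Pecastaing \cite{Pec}. Corollary~\ref{cor:analytic} is the spatially compact counterpart of the main theorem of Dumitrescu, Frances, Melnick, Pecastaing and Zeghib \cite{DFMPZ}. See \cite{LMZ} for locally homogeneous spaces. The strategy of deforming a flat structure while keeping an essential flow was used by Frances in higher signature \cite{Fr15}. The dynamics of our model flow are of a kind described in \cite{FrK}, and the use of stable null hypersurfaces goes back to Zeghib \cite{Zeg}.

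Section~\ref{sec:prelim} contains two elementary lemmas and the flat model. In Section~\ref{sec:main} we prove Theorem~\ref{thm:mainintro} and give some variations on the construction. Section~\ref{sec:further}, which does not use Section~\ref{sec:main}, proves Theorem~\ref{thm:rigidintro} and its corollary.

\section{Preliminaries} \label{sec:prelim}

\subsection{Conformal curvature}

We write $W$ for the Weyl tensor, of type $(1,3)$, if $n\geq4$, and for the Cotton tensor, of type $(0,3)$, if $n=3$. It depends only on the conformal class, and it vanishes on an open set exactly when that set is conformally flat. Put $m=2$ if $n\geq4$ and $m=3$ if $n=3$. In coordinates, $W$ is the sum of a function of the $(m-1)$-jet of the metric and of a term linear in its $m$-th derivatives, whose coefficients depend only on the value of the metric.

For a symmetric $2$-tensor $k$, the notation $k\geq0$ means positive semi-definite. The next lemma creates curvature without destroying a symmetry.

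\begin{lem} \label{lem:bump}
Let $g$ be a Lorentzian metric on $\bR\times Z$ that is invariant under translations of $\bR$, and let $z\in\bR\times Z$. There are smooth invariant tensors $k^+,k^-\geq0$, supported in $\bR\times C$ with $C\subset Z$ compact, with the following property. For every small $\varepsilon>0$, at least one of the metrics $g+\varepsilon k^\pm$ has $W(z)\neq0$.
\end{lem}

\begin{proof}
The covectors at $z$ that annihilate the $\bR$-direction form a space of dimension at least two, so one of them is spacelike. Hence there is an invariant function $\xi$ with $\xi(z)=0$ and $d\xi$ unit spacelike at $z$. Choose an invariant one-form $\theta$ that is unit spacelike and orthogonal to $d\xi$ at $z$. Let $\chi\geq0$ be a compactly supported function on $Z$, equal to $1$ near the projection of $z$, with $|\xi|<1$ on its support. Set
\[
k^\pm=\chi\,(1\pm\xi^m)\,\theta\otimes\theta .
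\]
The two metrics $g+\varepsilon k^\pm$ have the same $(m-1)$-jet at $z$, and $d\xi$ and $\theta$ are still orthogonal and spacelike there. So the difference of their conformal curvatures at $z$ is, in a suitable orthonormal basis, a non-zero multiple of the conformal curvature at the origin of
\[
\bigl(d\xi^2+(1+\xi^m)\,d\zeta^2\bigr)\oplus\bR^{1,n-3}.
\]
Let $K$ be the Gauss curvature of the first factor. If $n\geq4$, then $K(0)=-1$, and the sectional component of the Weyl tensor on this factor is $\frac{n-3}{n-1}K(0)\neq0$. If $n=3$, then $K'(0)=-3$, and the Cotton tensor has a component equal to $\pm K'(0)/2\neq0$. Thus the two curvatures cannot both vanish at $z$.
\end{proof}

\subsection{Lorentzian geometry}

A \emph{spacetime} is a connected time-oriented Lorentzian manifold, smooth unless stated otherwise. We write $p\ll q$ if a future-directed timelike curve runs from $p$ to $q$. A set is \emph{achronal} if no two of its points are so related. A \emph{temporal function} is a smooth function whose differential is positive on future-directed causal vectors. A \emph{Cauchy surface} is a set met exactly once by every inextendible causal curve.

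By \cite{Ger,BS}, a spacetime is globally hyperbolic if and only if it has a Cauchy surface. In that case it is strongly causal, and after a conformal change it takes the form
\begin{equation} \label{eq:split}
M=\bR\times\Sigma,\qquad g=-d\tau^2+g_\tau ,
\end{equation}
where the $g_\tau$ are Riemannian and the level sets of $\tau$ are Cauchy surfaces.

It is well known that narrowing the lightcones preserves Cauchy surfaces. We need a version that allows the topology to change.

\begin{lem} \label{lem:narrow}
Let $(M_0,g_0)$ be a spacetime with a temporal function $t$ such that $\{t=0\}$ is a compact Cauchy surface. Let $(M,g)$ be a connected Lorentzian manifold and $\pi\colon M\to M_0$ a smooth proper map. Suppose that $g-\pi^*g_0\geq0$ and that $g$ is positive definite on $\ker d\pi$. Then $(M,g)$ is time-orientable, and $\{t\circ\pi=0\}$ is a compact spacelike Cauchy surface.
\end{lem}

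\begin{proof}
By assumption, $d\pi$ maps non-zero causal vectors to non-zero causal vectors. So $d(t\circ\pi)$ vanishes on no non-zero causal vector, and $t\circ\pi$ is temporal for a suitable time orientation.

Let $\gamma$ be an inextendible causal curve in $M$, and suppose that $\pi\circ\gamma$ has an endpoint. By properness, the corresponding end of $\gamma$ stays in a compact set. There $|d(t\circ\pi)(\dot\gamma)|\geq c|\dot\gamma|$ for an auxiliary Riemannian norm and some $c>0$. Hence this end has finite length and converges, a contradiction. Thus $\pi\circ\gamma$ is inextendible, and it meets $\{t=0\}$ exactly once.
\end{proof}

\subsection{A flow on the Einstein static universe}

Let $\Ein=\bR\times S^{n-1}$ carry the conformally flat metric $g_0=-dt^2+g_{S^{n-1}}$. Write points of the sphere as $(x_1,x_2,y)$ with $y\in\bR^{n-2}$, and set
\[
u=\sin t+x_1,\qquad v=\sin t-x_1,\qquad a=\cos t+x_2,\qquad b=\cos t-x_2 .
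\]
The map $\iota=(u,v,a,b,y)$ is an isometric immersion into $\bR^{n+2}$ with the quadratic form $Q=-uv-ab+|y|^2$. It identifies $(\bR/2\pi\bZ)\times S^{n-1}$ with the space of rays in the cone $\{Q=0\}$. The linear maps
\[
L_s(u,v,a,b,y)=(e^{2s}u,\ e^{-2s}v,\ e^{s}a,\ e^{-s}b,\ y)
\]
preserve $Q$. They induce a flow on the space of rays, which lifts to a flow $\phi_s$ on $\Ein$. For suitable smooth functions $\sigma_s$, we have
\begin{equation} \label{eq:sigma}
\iota\circ\phi_s=e^{\sigma_s}L_s\circ\iota,\qquad \phi_s^*g_0=e^{2\sigma_s}g_0,\qquad (uv)\circ\phi_s=e^{2\sigma_s}uv .
\end{equation}
The generator $X$ of the flow satisfies
\begin{equation} \label{eq:normX}
g_0(X,X)=Q(2u,-2v,a,-b,0)=4uv+ab .
\end{equation}
The point $o$ with $t=0$ and $x_2=1$ has $\iota(o)=(0,0,2,0,0)$. It is therefore fixed, and
\begin{equation} \label{eq:o}
\sigma_s(o)=-s .
\end{equation}

The point $o$ is a saddle: the eigenvalues of $d_o\phi_s$ are $e^{s}$, $e^{-s}$ and $e^{-3s}$. Generic orbits run between other fixed points, namely those with $\cos t=0$ and $x_1=\pm1$. These can be removed without harming the Cauchy surface through $o$. Put
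\[
f=\frac\pi2+\arccos|x_1|,\qquad M_0=\{|t|<f\}\subset\Ein,\qquad M_0^\circ=M_0\cap\{uv\neq0\}.
\]

\begin{lem} \label{lem:model}
The following statements hold.
\begin{enumerate}
\item $M_0$ is invariant under the flow, and $\{t=0\}$ is a Cauchy surface of $M_0$.
\item Let $Z_0=M_0^\circ\cap\{|u|=|v|\}$. The map $(s,z)\mapsto\phi_s(z)$ identifies $\bR\times Z_0$ with the dense open subset $M_0^\circ$. On it, the metric $g_0/|uv|$ is invariant under the flow.
\item For every compact $C\subset Z_0$, the inclusion $\bR\times C\to M_0$ is a proper map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\pi/2\leq|t|\leq\pi$, the inequality $|t|<f$ is equivalent to $|\sin t|>|x_1|$, that is, to $uv>0$. For $|t|<\pi/2$ it always holds. Since $a+b=2\cos t$, the domain $M_0$ projects bijectively onto the set of null rays with $a+b>0$ or $uv>0$. The complement of this set is
\begin{equation} \label{eq:removed}
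\{uv\leq0,\ a\leq0,\ b\leq0\},
\end{equation}
because $uv\leq0$ implies $ab=|y|^2-uv\geq0$. The set \eqref{eq:removed} is invariant under $L_s$, so $M_0$ is invariant under $\phi_s$.

The function $f$ is $1$-Lipschitz on the sphere,\ so $t+f$ is non-decreasing along future-directed causal curves. If such a curve in $M_0$ stays in $\{t\leq0\}$, it has a future endpoint in $\Ein$ with $-f<t\leq0$, and this endpoint lies in $M_0$. Together with the time-reversed statement, this shows that every inextendible causal curve in $M_0$ crosses $\{t=0\}$.

(2) The function $\rho=\frac14\log|u/v|$ satisfies $\rho\circ\phi_s=\rho+s$, and $Z_0=\{\rho=0\}$. Invariance of the metric follows from \eqref{eq:sigma}.

(3) On $C$, both $|u|$ and $|v|$ are bounded below. Uniformly on $C$, the ray of $L_s\circ\iota$ therefore tends to that of $(\pm1,0,0,0,0)$ as $s\to+\infty$, and to that of $(0,\pm1,0,0,0)$ as $s\to-\infty$. All four rays belong to \eqref{eq:removed}.
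\end{proof}

Part (3) is stronger than properness of the action on $M_0^\circ$. It says that the tubes $\bR\times C$ do not accumulate on the hypersurfaces $\{u=0\}$ and $\{v=0\}$, which contain $o$. Hence an invariant tensor supported in such a tube extends by zero to a smooth tensor on $M_0$.

\section{Essential does not imply conformally flat} \label{sec:main}

\subsection{Proof of the main result}

We prove Theorem~\ref{thm:mainintro} in the following more precise form.

\begin{thm} \label{thm:main}
Let $\Sigma$ be a closed connected manifold of dimension $n-1\geq2$. There are a spacetime $(M,g)$, a flow $\phi_s$ of time-orientation preserving conformal transformations, and a point $o\in M$ such that:
\begin{enumerate}
\item $M$ has a spacelike Cauchy surface diffeomorphic to $\Sigma$.
\item $\phi_s(o)=o$ and $(\phi_s^*g)_o=e^{-2s}g_o$. In particular, $\phi_s$ is essential for every $s\neq0$.
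\item $W\neq0$ on a dense open subset of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
We first change the topology of $M_0$ along one orbit, and then add curvature along a dense set of orbits.

\textbf{Step 1: Topology.} On $\{t=0\}$ we have $u=-v=x_1$, so the open hemisphere $\{t=0,\ x_1>0\}$ is an open subset of $Z_0$. At its center, $\iota=(1,-1,1,1,0)$, and \eqref{eq:normX} gives $g_0(X,X)=-3$. Let $B$ be a small closed round ball about the center on which $X$ is timelike. On the tube $\bR\times B$ we can write
\[
g_0/|uv|=-\omega\otimes\omega+h ,
\]
where $\omega$ is an invariant one-form with $\omega(X)\neq0$ and $h$ is a Riemannian metric on $B$.

Let $\Sigma'$ be $\Sigma$ with an open coordinate ball removed. Identify a half-open collar $A$ of $\partial\Sigma'$ with a collar of $\partial B$, as in the formation of a connected sum. Choose a smooth map $c\colon\Sigma'\to B$ that is the identity on $A$ and sends $\Sigma'\setminus A$ into $B\setminus A$. Choose also a tensor $k_0\geq0$ on $\Sigma'$ that vanishes near $\partial\Sigma'$ and is positive definite on $\Sigma'\setminus A$.

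Define $M$ by replacing $\bR\times B\subset M_0$ with $\bR\times\Sigma'$. Let $\pi\colon M\to M_0$ be $\mathrm{id}\times c$ on the new tube and the identity elsewhere. By Lemma~\ref{lem:model}(3), the old tube is properly embedded, so $M$ is a manifold and $\pi$ is smooth and proper. The flow extends to $M$ by translations of $\bR\times\Sigma'$. We still call it $\phi_s$, and $\pi$ is equivariant. Put $w=|uv|\circ\pi$ and
\[
g_1=\pi^*g_0+w\,k_0 ,
\]
where $k_0$ is pulled back to $\bR\times\Sigma'$ and extended by zero. On the new tube,
\[
g_1/w=-\pi^*\omega\otimes\pi^*\omega+(c^*h+k_0),
\]
and $c^*h+k_0$ is a Riemannian metric on $\Sigma'$. Thus $g_1$ is Lorentzian. It is positive definite on $\ker d\pi$, since this kernel consists of vectors tangent to $\Sigma'$ at points outside $A$. Finally, the old tube meets $\{t=0\}$ only in $\{0\}\times B$, because $|u|=|v|$ on $\{t=0\}$. Hence
\begin{equation} \label{eq:slice}
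\{t\circ\pi=0\}=(S^{n-1}\setminus B)\cup\Sigma'\cong\Sigma .
\end{equation}

\textbf{Step 2: Curvature.} The open set $M^\circ=\{w>0\}$ is dense in $M$ and has the form $\bR\times Z$, with the flow acting by translations. Tubes over compact subsets of $Z$ are closed in $M$, by Lemma~\ref{lem:model}(3). The metric $g_1/w$ on $M^\circ$ is invariant. Choose an invariant vector field $T$ on $M^\circ$ with $(g_1/w)(T,T)=-1$, by transporting one along $Z$. Fix a dense sequence $(z_j)_{j\geq1}$ in $Z$, an exhaustion $(K_j)$ of $M$ by compact sets, and an auxiliary Riemannian metric to measure norms.

We construct metrics $g_{j+1}=g_j+w\,k_j$ inductively. Each $k_j\geq0$ will be invariant and supported in a tube over a compact subset of $Z$, so that $w\,k_j$ is smooth on $M$. We require that:
\begin{enumerate}
\item[(a)] $k_j(T,T)\leq2^{-j-1}$ on $M^\circ$,
\item[(b)] $\|w\,k_j\|_{C^j(K_j)}\leq2^{-j}$,
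\item[(c)] $|W_{g_{j+1}}(z_i)|\geq(1-2^{-j})\,|W_{g_j}(z_i)|$ for all $i<j$,
\item[(d)] $W_{g_{j+1}}(z_j)\neq0$.
\end{enumerate}
Apply Lemma~\ref{lem:bump} to $g_j/w$ at $z_j$. Conditions (a)--(c) hold for both tensors $\varepsilon k^\pm$ when $\varepsilon$ is small. For (a), note that $k^\pm(T,T)$ is an invariant function with compact support in $Z$. One of the two tensors also satisfies (d), and we take it as $k_j$.

By (b), the $g_j$ converge smoothly on compact sets to a symmetric tensor $g$. On $M^\circ$, the tensor $g$ is negative on $T$ by (a). It is positive definite on the $g_1$-orthogonal complement of $T$, because $g-g_1\geq0$. On $M\setminus M^\circ$ it equals $g_1$. So $g$ is Lorentzian, and the same argument applies to each $g_j$.

\textbf{Step 3: Conclusion.} Since $g-g_1\geq0$, the pair $(g,\pi)$ satisfies the hypotheses of Lemma~\ref{lem:narrow}. Together with \eqref{eq:slice}, this gives (1).

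By \eqref{eq:sigma}, the flow multiplies $\pi^*g_0$ and each $w\,k_j$ by the same factor, so $\phi_s^*g=e^{2\sigma_s\circ\pi}g$. The point $o$ lies outside the modified tube, and \eqref{eq:o} gives $(\phi_s^*g)_o=e^{-2s}g_o$. The same identity then holds for every metric conformal to $g$, which proves (2).

By (c) and (d), we have $W_g(z_j)\neq0$ for all $j$. Hence $W_g\neq0$ on the orbits of the $z_j$, whose union is dense. This proves (3).
\end{proof}

\subsection{Examples}

The first variation shows that essentiality places no restriction at all on the local geometry of a spatially compact spacetime.

\begin{exam} \label{exam:germ}
Let $g'$ be any germ of a Lorentzian metric in dimension $n$, for instance a germ of the Schwarzschild metric. Fix $z\in Z_0$ and put $\hat g=g_0/|uv|$. All Lorentzian inner products on $\bR^n$ are linearly equivalent. We can therefore transplant $g'$ to a neighborhood of $z$ so that $g'-\hat g$ is positive definite and small at $z$. Let $0\leq\chi\leq1$ be a cutoff equal to $1$ near $z$, with very small support. Then $k=\chi(g'-\hat g)\geq0$, and $\hat g+k$ is Lorentzian. The supports of the tensors $\phi_j^*k$, $j\in\bZ$, are disjoint, and they are locally finite in $M_0$ by Lemma~\ref{lem:model}(3). By Lemma~\ref{lem:narrow},
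\[
g=g_0+|uv|\sum_{j\in\bZ}\phi_j^*k
\]
is a spatially compact metric on $M_0$. It is conformal to $g'$ near $z$, and $\phi_1$ is a conformal transformation with a distorted fixed point.
\end{exam}

A spacetime has \emph{no future observer horizons} if the chronological past of every future-inextendible causal curve is the whole spacetime. For causal spacetimes, this forces the group of time-orientation preserving isometries to act properly \cite[Thm.~1.1]{GZ1}. For conformal groups the corresponding statement is false, even if conformally flat spacetimes are excluded.

\begin{exam} \label{exam:NFOH}
Let $M_0^+=\{t>-f\}\subset\Ein$. It is the complement of the causal pasts of the two fixed points with $t=-\pi/2$ and $x_1=\pm1$, so it is invariant under the flow. As in Lemma~\ref{lem:model}, $\{t=0\}$ is a Cauchy surface.

The invariant open set $M_0\cap\{u<0,\ v<0\}$ is non-empty, and it lies in $\{t<0\}$ because $u+v=2\sin t$. Its orbits converge, in both directions and locally uniformly, to the two fixed points just mentioned. So a tube over a compact set in this region is closed in $M_0^+$. By Lemma~\ref{lem:bump}, we can choose an invariant $k\geq0$ supported in such a tube so that $g=g_0+|uv|k$ is Lorentzian and not conformally flat. The flow remains conformal and essential, and $\{t=0\}$ remains a Cauchy surface.

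The region $\{t\geq0\}$ is unchanged. Every future-inextendible causal curve enters it and has $t\to\infty$. The past of such a curve therefore contains $\{t\geq0\}$, and hence all of $M_0^+$. Thus $(M_0^+,g)$ has no future observer horizons.
\end{exam}

\section{Further results} \label{sec:further}

\subsection{Curvature at a distorted fixed point}

The following statement contains Theorem~\ref{thm:rigidintro}.

\begin{thm} \label{thm:rigid}
Let $(M,g)$ be a spatially compact spacetime, and let $p$ be a distorted fixed point of a conformal transformation $\phi$. Then either a neighborhood of $p$ is conformally flat, or $W$ vanishes to infinite order along an immersed null hypersurface through $p$.
\end{thm}

We begin with some reductions. Take $g$ in the form \eqref{eq:split} with $\tau(p)=0$, and let $|\cdot|$ denote norms with respect to $d\tau^2+g_\tau$. After replacing $\phi$ by $\phi^2$ or $\phi^{-2}$, it preserves the time orientation, and $(\phi^*g)_p=\mu^2g_p$ with $0<\mu<1$.

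Suppose that all eigenvalues of $d_p\phi$ have modulus less than $1$. Then the iterates of $\phi$ shrink a neighborhood of $p$ to the point $p$. Such a neighborhood is conformally flat, by a theorem of Frances \cite[Thm.~1.3]{Fr12}.

Otherwise, the Lorentz transformation $\mu^{-1}d_p\phi$ has an eigenvalue of modulus greater than $1$. So $d_p\phi$ has two null eigenvectors $e_\pm$, with eigenvalues
\[
\mu_+\geq1>\mu>\mu_->0,\qquad\mu_+\mu_-=\mu^2 ,
\]
and it acts on their orthogonal complement as $\mu$ times an isometry. These are the mixed and balanced cases of \cite{DFMPZ}, and we assume from now on that we are in one of them.

Let $H$ be the strong stable manifold of $p$ \cite{HPS}. It is a smooth, injectively immersed copy of $\bR^{n-1}$, tangent to $e_-^\perp$ at $p$, and $\phi(H)=H$. On compact subsets of $H$, the iterates $\phi^k$ converge to the constant map $p$ exponentially fast, with all derivatives. Two consequences will be used repeatedly.
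\begin{enumerate}
\item[(A)] If $F$ is smooth on $H$, then so is $F_1=-\sum_{k\geq0}(F\circ\phi^k-F(p))$, and $F_1\circ\phi-F_1=F-F(p)$.
\item[(B)] If $F$ is continuous on $H$ and $F\circ\phi=cF$ with $c>1$, then $F=0$.
\end{enumerate}
By (A), there are a positive function $\Omega$ on $H$ and a nowhere vanishing conormal field $\nu$ such that, at the points of $H$,
\begin{equation} \label{eq:hat}
\phi^*\hat g=\mu^2\hat g\quad\text{for }\hat g=\Omega^{-2}g,\qquad\text{and}\qquad\phi^*\nu=\mu_+\nu .
\end{equation}
Let $\ell$ be the vector field along $H$ that is $\hat g$-dual to $\nu$. Then $\phi_*\ell=\mu_-\ell$. We call its integral curves \emph{generators}, and we write $d=n-2$.

\begin{lem} \label{lem:H}
The hypersurface $H$ is null and achronal. The field $\ell$ is null, tangent to $H$ and complete, and for $Y\in TH$,
\begin{equation} \label{eq:nabla}
\nabla_Y\ell=Y(\log\Omega)\,\ell+\ell(\log\Omega)\,Y .
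\end{equation}
The flow of $\ell$ preserves $\hat g|_{TH}$.
\end{lem}

\begin{proof}
The function $F=\hat g(\ell,\ell)$ satisfies $F\circ\phi=(\mu/\mu_-)^2F$, so it vanishes by (B). Hence $\ell$ is null and tangent to $H$, and we may take it future-directed. It is complete because $\phi^k$ conjugates its flow for time $s$ to its flow for time $\mu_-^ks$, and sends any given point close to $p$.

Extend $\Omega$ locally off $H$, and let $\hat\nabla$ be the connection of $\hat g$. Since $g(Y,\ell)=0$,
\[
\mathcal B(Y):=\hat\nabla_Y\ell=\nabla_Y\ell-Y(\log\Omega)\,\ell-\ell(\log\Omega)\,Y ,
\]
which does not depend on the extension. By \eqref{eq:hat}, $d\phi(\mathcal B(Y))=\mu_-\mathcal B(d\phi\,Y)$. As on any null hypersurface, $\mathcal B$ preserves $TH$ and $\bR\ell$. It thus induces an endomorphism of the Euclidean bundle $TH/\bR\ell$, whose norm $F$ satisfies $F\circ\phi=\mu_-^{-1}F$. By (B) this endomorphism vanishes, so $\mathcal B(Y)=\varpi(Y)\ell$ for a one-form $\varpi$ on $H$. Now $\phi^*\varpi=\varpi$, and $\phi^{k*}\varpi\to0$. Hence $\mathcal B=0$, which gives \eqref{eq:nabla} and the last assertion.

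If two points of $H$ were chronologically related, so would be their images under $\phi^k$. For large $k$ these lie in the local stable manifold, close to $p$. By strong causality, a timelike curve joining them stays in a small chart divided in two by the local stable manifold. This is impossible, because future-directed timelike curves cross a null hypersurface transversally and always in the same direction.
\end{proof}

\begin{lem} \label{lem:cross}
There is a $\delta>0$ such that $\tau$ takes all values in $[-2\delta,2\delta]$ on every generator.
\end{lem}

\begin{proof}
Choose coordinates $(u,x,v)\in\bR\times\bR^d\times\bR$ centered at $p$ and adapted to the eigenspaces of $d_p\phi$. (They are unrelated to the functions of Section~\ref{sec:prelim}.) We arrange that the local stable manifold is $\{u=0\}$, that $\ell=\partial_v$ on it, that $g_{uv}<0$, and that the $\partial_{x_i}$ are orthonormal at $p$. Fix $\mu<\eta<1$. In a small chart, with Euclidean norms,
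\[
\|(x,v)\circ\phi\|\leq\eta\,\|(x,v)\|+|u|,\qquad u\circ\phi=\mu_+u\,\bigl(1+O(\|(u,x,v)\|)\bigr).
\]
Fix a small $v_0>0$. Let $q=(0,0,v_0)$ and $q_k=(-\eta^k\mu_+^{-k},0,v_0)$, so that $q_k\to q$. For large $k$, induction on $i\leq k$ gives
\[
-u(\phi^iq_k)\asymp\eta^k\mu_+^{i-k},\qquad\|(x,v)(\phi^iq_k)\|\leq\eta^iv_0+C\eta^k ,
\]
where $\asymp$ means equality up to factors bounded above and below. Indeed, these bounds keep the orbit in the chart and make the sum of its distances to $p$ at most $Cv_0+Ck\eta^k$, which controls the product of the error factors.

Let $\gamma$ be any generator. For large $k$, the generator $\phi^k(\gamma)$ contains a point $(0,x_k,v_0)$ with $\|x_k\|=O(\eta^k)$. The coordinate segment from $\phi^kq_k$ to this point has increments
\[
\Delta u\asymp\eta^k,\qquad\Delta x=O(\eta^k),\qquad\Delta v\to v_0 .
\]
The coefficients $g_{vv}$ and $g_{vx_i}$ vanish on $\{u=0\}$, so on the segment they are bounded by $C_0\Delta u$, where $C_0$ depends only on the chart. Its tangent vector $\Delta$ therefore satisfies
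\[
g(\Delta,\Delta)\leq\Delta u\,\Delta v\,\bigl(2g_{uv}+C_0v_0+o(1)\bigr)+O(\eta^{2k}).
\]
If $v_0$ was chosen small enough, this is negative for large $k$, and the segment is future-directed timelike. Applying $\phi^{-k}$, we find that $q_k$ is in the past of $\gamma$. Hence $\sup_\gamma\tau\geq\tau(q)>0$, with $q$ independent of $\gamma$. Reversing the signs of $u$ and $v$ gives a uniform negative upper bound for $\inf_\gamma\tau$.
\end{proof}

Thus $S=H\cap\{\tau=0\}$ meets every generator exactly once. Let $\bar\phi\colon S\to S$ be $\phi$ followed by sliding along the generators. By Lemma~\ref{lem:H}, $\bar\phi$ is a homothety of $(S,\hat g)$ with ratio $\mu$, and all its forward orbits converge to $p$. The argument for (B), applied to the norm of the curvature, shows that $(S,\hat g)$ is flat. A small ball about $p$ is then Euclidean, and its preimages under the iterates of $\bar\phi$ exhaust $S$. So we may identify $(S,\hat g,p)$ with Euclidean space $(\bR^d,0)$, and $\bar\phi$ with $\mu$ times an orthogonal map.

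Define $\lambda=d\tau(\ell)/\Omega$, a positive function on $H$. The next lemma is where spatial compactness is used.

\begin{lem} \label{lem:est}
There is a constant $C$ such that:
\begin{enumerate}
\item On the part $|\tau|\leq\delta$ of any generator, each of $\Omega$ and $\lambda$ varies by a factor of at most $C$.
\item On $S=\bR^d$, the Euclidean norm of $d\log\lambda$ is at most $C\Omega$.
\item $\int_{\bR^d}\Omega^d\,dx<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:nabla}, the field $L=\ell/\Omega^2$ is geodesic, and $\nabla_YL=L(\log\Omega)Y$ modulo $L$. Along an affinely parametrized generator $\gamma$, the Raychaudhuri equation therefore reads
\[
\Omega''=-\tfrac1d\Ric(\dot\gamma,\dot\gamma)\,\Omega .
\]
Normalize the parameter by $d\tau(\dot\gamma)=1$ at $\tau=0$. The null geodesic segments of $M$ that cross the compact slab $\{|\tau|\leq2\delta\}$, normalized in this way, form a compact family. Hence $d\tau(\dot\gamma)\asymp1$ and $\Ric(\dot\gamma,\dot\gamma)$ is bounded in the slab, uniformly in $\gamma$. By Lemma~\ref{lem:cross}, $\Omega$ is a positive solution on the whole segment. Riccati comparison then bounds $\Omega'/\Omega$ on the part $|\tau|\leq\delta$. This proves the claim for $\Omega$, and also for $\lambda=\Omega\,d\tau(L)$.

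(2) For $Y\in TS$, equation \eqref{eq:nabla} shows that $\nabla_Y(\ell/\Omega)$ is a multiple of $Y$, so it is annihilated by $d\tau$. Hence $Y(\lambda)=\Hess\tau\,(Y,\ell/\Omega)$. Now $|\ell/\Omega|=\sqrt2\,\lambda$ and $|Y|=\Omega\,\hat g(Y,Y)^{1/2}$, and $\Hess\tau$ is bounded on $\{\tau=0\}$.

(3) Since $H$ is achronal, the projection $M=\bR\times\Sigma\to\Sigma$ is injective on $H$. Parametrize $H\cap\{|\tau|\leq\delta\}$ by $(\tau,x)\in[-\delta,\delta]\times\bR^d$, where $x$ labels the generator. The coordinate vector in the $\tau$-direction is $\ell/d\tau(\ell)$, which projects to a $g_\tau$-unit vector. The vectors in the $x$-directions project to vectors orthogonal to it and to each other, of length $\Omega$. By (1), the Jacobian of the projection is therefore comparable to $\Omega(x)^d$. As $\Sigma$ has finite volume, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
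Suppose that $W$ does not vanish to infinite order along all of $H$. From its first non-zero Taylor coefficient we will extract a function on $S$ that cannot decay at infinity, and then show that it does.

\textbf{Step 1: An eigenfunction on $S$.} Let $r\geq0$ be the least integer such that $\nabla^rW$ is not identically zero along $H$. There,
\[
\nabla^rW=\nu^{\otimes r}\otimes W_r
\]
for a tensor $W_r$ of the same type as $W$, which does not depend on the connection. By \eqref{eq:hat}, $\phi^*W_r=\mu_+^{-r}W_r$. If $n\geq4$, lower the upper index of $W_r$ with $\hat g$.

Consider frames $(\ell,e_1,\dots,e_d,\underline\ell)$ along $H$ in which $\underline\ell$ is null, $\hat g(\ell,\underline\ell)=-1$, and the $e_i$ are $\hat g$-orthonormal and orthogonal to $\ell$ and $\underline\ell$. The \emph{weight} of a component of $W_r$ is the number of its arguments equal to $\underline\ell$ minus the number equal to $\ell$. Let $j$ be the least weight of a component that is non-zero in some such frame at some point. Let $\Phi$ be the sum of the squares of the components of weight $j$.

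Two frames at a point differ by an orthogonal transformation of the $e_i$ and a null rotation about $\ell$. The latter changes a component only by components of lower weight. Thus $\Phi$ is a well-defined smooth function on $H$, and it is not identically zero. The map $d\phi$ sends a frame to another one with its vectors multiplied by $\mu_-,\mu,\dots,\mu,\mu_+$. Hence $\Phi\circ\phi=c\,\Phi$ for a constant $c>0$, and
\[
(\ell^i\Phi)\circ\phi=c\,\mu_-^{-i}\,\ell^i\Phi\qquad\text{for all }i\geq0 .
\]
By (B), $\ell^i\Phi=0$ for large $i$. Let $\Psi=\ell^{N}\Phi$ be the last of these derivatives that is not identically zero. Then $\Phi$ is a polynomial of degree at most $N$ in the flow parameter of each generator, and $\Psi$ is constant along the generators. By (B) again, $c\,\mu_-^{-N}\leq1$, so $|\Psi\circ\bar\phi^{-1}|\geq|\Psi|$ on $S$. We conclude that there are $\varepsilon>0$ and a non-empty bounded open set $U\subset\bR^d$, at positive distance from $0$, with
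\begin{equation} \label{eq:lower}
|\Psi|\geq\varepsilon\quad\text{on }U_k=\bar\phi^{-k}(U)\text{ for all }k\geq0 .
\end{equation}

\textbf{Step 2: An upper bound.} Put $\Lambda=\max(\lambda,\lambda^{-1})$. At a point of $H\cap\{|\tau|\leq\delta\}$, choose the frame with the $e_i$ tangent to the level set of $\tau$. Then
\[
|\ell|=\sqrt2\,\Omega\lambda,\qquad|e_i|=\Omega,\qquad|\underline\ell|=\frac{\Omega}{\sqrt2\,\lambda}.
\]
The tensor $\nabla^rW$ is bounded on the compact slab, and $\nu(\underline\ell)=-1$. So the components of $W_r$ are at most $C\Omega^{r+2}\Lambda^{r+4}$ if $n\geq4$, and at most $C\Omega^{r+3}\Lambda^{r+3}$ if $n=3$.

By Lemma~\ref{lem:est}(1), a generator spends a flow time comparable to $(\Omega\lambda)^{-1}$ in the slab. The $N$-th derivative of a polynomial of degree at most $N$ is bounded by a constant times its supremum on an interval $I$, divided by $|I|^N$. We obtain exponents $\alpha,\beta>0$ such that
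\begin{equation} \label{eq:upper}
|\Psi|\leq C\,\Omega^{\alpha}\Lambda^{\beta}\quad\text{on }S .
\end{equation}

\textbf{Step 3: The contradiction.} The set $U_k$ has volume $\mu^{-kd}\operatorname{vol}(U)$ and lies in a ball of radius $R\mu^{-k}$, with $R$ independent of $k$. By Lemma~\ref{lem:est}(3) and Chebyshev's inequality, there is a $C_1$ such that $\Omega\leq C_1\mu^k$ on at least two thirds of $U_k$, for every $k$.

Call a unit vector $\theta\in\bR^d$ \emph{good} if $\int_0^\infty\Omega(s\theta)^ds^{d-1}ds\leq C_2$. By Lemma~\ref{lem:est}(3), the other directions have measure $O(1/C_2)$. For $C_2$ large, the cone over them therefore contains at most one third of $U_k$, for every $k$. So we can pick $x_k=s_k\theta_k\in U_k$ with $\theta_k$ good and $\Omega(x_k)\leq C_1\mu^k$. For large $k$ we have $1\leq s_k\leq R\mu^{-k}$. Lemma~\ref{lem:est}(2) and H\"older's inequality give
\[
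|\log\lambda(x_k)|\leq C+C\int_1^{s_k}\Omega(s\theta_k)\,ds\leq C+C\,C_2^{1/d}(\log s_k)^{1-1/d}=o(k).
\]
By \eqref{eq:upper}, $|\Psi(x_k)|\leq C\mu^{\alpha k}e^{o(k)}\to0$, which contradicts \eqref{eq:lower}.
\end{proof}

In the spacetimes of Theorem~\ref{thm:main}, the first alternative of Theorem~\ref{thm:rigid} fails at $o$, and the stable manifold of $o$ is an open subset of $\{u=0\}$. Hence the conclusion cannot be strengthened to conformal flatness of an open set.

\subsection{Real-analytic spacetimes}

For an analytic metric, $W$ is analytic, so it cannot vanish to infinite order at a point unless it vanishes identically. We combine this with a theorem of Frances and Melnick \cite[Thm.~1.2]{FM13}: on a connected analytic Lorentzian manifold of dimension at least three that is not conformally flat, every conformal vector field is linearizable near each of its zeros. The passage from linearization to an invariant metric is the one in \cite[Sec.~2]{DFMPZ}.

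\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
A metric in the conformal class is determined by its volume density. It is therefore enough to find, near any point $p$, a smooth positive density preserved by the given vector field $Y$. If $Y_p\neq0$, use coordinates in which $Y$ is constant. If $Y_p=0$, use coordinates in which $Y$ is linear. Since $Y$ is complete and $M$ is not conformally flat, Theorem~\ref{thm:rigidintro} shows that $p$ is not a distorted fixed point for any element of its flow. The linear flow then has determinant $1$, and it preserves the coordinate density.
\end{proof}

\end{document}
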